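# EXEL'S CORRESPONDENCE BY SORTING WALKS

Claude

*Autonomous unpublished manuscript*

> Exel associated to every group $G$ an inverse semigroup $\mathcal S(G)$ whose actions correspond bijectively to the partial actions of $G$. We give a short, self-contained proof of this theorem. When a word in the generators is read as a walk in $G$, two of the defining relations combine to interchange neighbouring interior vertices. Sorting the vertices then solves the word problem and shows that $\mathcal S(G)$ is inverse. The action extending a partial action is read off from the same walk.

## 1. Introduction

An *inverse semigroup* is a semigroup in which each element $\alpha$ has exactly one *inverse* $\alpha^*$, meaning an element with $\alpha\alpha^*\alpha=\alpha$ and $\alpha^*\alpha\alpha^*=\alpha^*$. The basic example is the set $\mathcal I(X)$ of bijections between subsets of a set $X$, where $\phi\psi$ is defined at $x$ whenever $\phi(\psi(x))$ makes sense. We write $\phi|_Y$ for the restriction of $\phi$ to $Y\cap\operatorname{dom}\phi$. Throughout, $G$ is a group with identity $e$.

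**1.1. Definition.** An *action* on $X$ of an inverse semigroup $S$ with identity is a homomorphism $S\to\mathcal I(X)$ taking the identity to $\mathrm{id}_X$.

Homomorphisms that do not preserve the identity are dealt with in (3.3).

**1.2. Definition.** A *partial action* of $G$ on $X$ consists of subsets $D_t\subseteq X$ and bijections $\theta_t\colon D_{t^{-1}}\to D_t$, for $t\in G$, such that for all $r,s\in G$:

(i) $D_e=X$ and $\theta_e=\mathrm{id}_X$;

(ii) $\theta_r(D_{r^{-1}}\cap D_s)=D_r\cap D_{rs}$;

(iii) $\theta_r(\theta_s(x))=\theta_{rs}(x)$ for $x\in D_{s^{-1}}\cap D_{s^{-1}r^{-1}}$.

Exel [4] defined a semigroup $\mathcal S(G)$ by generators and relations. He proved that it is inverse [4, 3.4] and that its actions correspond to the partial actions of $G$ [4, 4.2]. Our aim is a simpler proof of both assertions, starting from the same presentation and quoting no other results.

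The proof in [4] constructs an involution, shows that the idempotents $\varepsilon_t=[t][t^{-1}]$ commute, derives a standard form, and separates standard forms by two representations. Kellendonk and Lawson [6] identified $\mathcal S(G)$ with the expansion of Birget and Rhodes [1], in the form given by Szendrei [9]. They did so through a universal property, extending a partial action by a formula built from the corresponding idempotents. The most direct treatment of the presentation that we know is that of Buss and Exel [2], written for an arbitrary inverse semigroup in place of $G$. It passes through the commutation of the $\varepsilon_t$, a standard form, regularity, a classification of the idempotents, and the theorem that a regular semigroup with commuting idempotents is inverse.

Here this calculus of idempotents is replaced by the two-step interchange $(*)$ below. No involution, auxiliary representation or criterion for inverse semigroups is needed.

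Several ingredients are borrowed. The pairs $(A,g)$ of Section 2 are Szendrei's. Attaching to a word its set of partial products goes back to [1] and also appears in [5, §2]. Reading words as paths in a group is standard; see [7]. The sorting argument is the classical one for normal bands, that is, idempotent semigroups satisfying $abcd=acbd$ [10]. The observation we have not found in the literature is that Exel's relations, written on vertices instead of steps, directly give this normal band rewriting.

## 2. The semigroup $\mathcal S(G)$ and walks in $G$

**2.1. Definition** ([4, 2.1]). $\mathcal S(G)$ is the semigroup with generators $[t]$, for $t\in G$, subject to the following relations for all $s,t\in G$:

(i) $[s^{-1}][s][t]=[s^{-1}][st]$;

(ii) $[s][t][t^{-1}]=[st][t^{-1}]$;

(iii) $[s][e]=[s]$;

(iv) $[e][s]=[s]$.

The *walk* of a word $[t_1]\cdots[t_n]$, $n\geq1$, is the sequence of vertices
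$$(a_0,a_1,\dots,a_n),\qquad a_0=e,\quad a_k=t_1\cdots t_k .$$
Since $t_k=a_{k-1}^{-1}a_k$, every sequence in $G$ that starts at $e$ and has at least two entries is the walk of exactly one word. The *type* of the word is the pair $(A,g)$, where $A=\{a_0,\dots,a_n\}$ and $g=a_n$.

Apply a relation to a subword whose stretch of the walk begins at the vertex $a$. The two sides of the relation have the same product in $G$, so only that stretch changes. It changes as follows:
$$
\begin{array}{lll}
\text{(i)} & (a,b,a,c)\leftrightarrow(a,b,c), & \text{where } b=as^{-1},\ c=at;\\
\text{(ii)} & (a,b,c,b)\leftrightarrow(a,c,b), & \text{where } b=as,\ c=ast;\\
\text{(iii)} & (a,b,b)\leftrightarrow(a,b), & \text{where } b=as;\\
\text{(iv)} & (a,a,b)\leftrightarrow(a,b), & \text{where } b=as.
\end{array}
$$
As $s$ and $t$ vary, $b$ and $c$ take all values in $G$. Thus two words are equal in $\mathcal S(G)$ exactly when their walks are connected by these four moves, applied to consecutive entries.

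**2.2. Proposition.** *Two words are equal in $\mathcal S(G)$ if and only if they have the same type.*

*Proof.* No move changes the set of vertices or the last vertex, so equal words have the same type.

For the converse, apply move (i) to $(b,c,d)$ and then move (ii) to $(a,b,c,b)$:
$$(a,b,c,d)\ \leftrightarrow\ (a,b,c,b,d)\ \leftrightarrow\ (a,c,b,d).\tag{$*$}$$
Hence the interior entries of a walk may be permuted at will.

Now take a word of type $(A,g)$, and fix an enumeration $b_1,\dots,b_m$ of $A$. Double the first and last entries of the walk by (iv) and (iii), so that every element of $A$ occurs in the interior. Sort the interior by $(*)$, and delete repetitions in it by (iii). The result is $(e,b_1,\dots,b_m,g)$, whichever word of type $(A,g)$ we started from. $\square$

The walk $(e,b_1,\dots,b_m,g)$ also shows that every pair $(A,g)$ with $A\subseteq G$ finite and $e,g\in A$ is a type. We may therefore identify $\mathcal S(G)$ with the set of these pairs. When two words are concatenated, the second walk is translated to begin where the first one ends. So the product is
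$$(A,g)(B,h)=(A\cup gB,\ gh).$$

**2.3. Theorem.** *$\mathcal S(G)$ is an inverse semigroup with identity $[e]$, and $(A,g)^*=(g^{-1}A,g^{-1})$.*

*Proof.* By (2.1.iii) and (2.1.iv), $[e]$ is an identity. For $\alpha=(A,g)$ and $\beta=(B,h)$ we have
$$\alpha\beta\alpha=(A\cup gB\cup ghA,\ ghg).$$
This equals $\alpha$ if and only if $h=g^{-1}$ and $gB\subseteq A$. By symmetry, $\beta\alpha\beta=\beta$ if and only if $h=g^{-1}$ and $g^{-1}A\subseteq B$. Both equations hold precisely for $\beta=(g^{-1}A,g^{-1})$, and this pair is a type because $e,g^{-1}\in g^{-1}A$. $\square$

The identification above is the Kellendonk–Lawson isomorphism. It also gives the existence and uniqueness of Exel's standard form, since $\varepsilon_{r_1}\cdots\varepsilon_{r_n}[s]$ has type $(\{e,r_1,\dots,r_n,s\},s)$. For $G$ of finite order $p$, counting pairs gives $|\mathcal S(G)|=2^{p-1}+(p-1)2^{p-2}$.

## 3. Actions of $\mathcal S(G)$ vs. partial actions of $G$

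We first write conditions (1.2.ii) and (1.2.iii) as a single equation. This is a variant of [4, 4.1], and the equation is the form in which Megrelishvili and Schröder [8] define partial actions of monoids.

**3.1. Proposition.** *Let $\theta\colon G\to\mathcal I(X)$ satisfy $\theta_e=\mathrm{id}_X$, and put $D_t=\operatorname{ran}\theta_t$. Then $\theta$ is a partial action if and only if*
$$\theta_s\theta_t=\theta_{st}|_{\operatorname{dom}\theta_t}\qquad\text{for all } s,t\in G.\tag{$\dagger$}$$

*Proof.* A partial action satisfies $\operatorname{dom}\theta_t=D_{t^{-1}}$ by definition. This equality also follows from $(\dagger)$. Indeed, $(\dagger)$ makes $\theta_{t^{-1}}\theta_t$ the identity of $\operatorname{dom}\theta_t$, so $\operatorname{dom}\theta_t\subseteq D_{t^{-1}}$ and $D_t\subseteq\operatorname{dom}\theta_{t^{-1}}$. Replacing $t$ by $t^{-1}$ in the second inclusion gives the reverse of the first.

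We may thus assume that each $\theta_t$ is a bijection $D_{t^{-1}}\to D_t$. The two sides of $(\dagger)$ then have the same domain exactly when
$$\theta_t(D_{t^{-1}}\cap D_{t^{-1}s^{-1}})=D_t\cap D_{s^{-1}}.$$
This is (1.2.ii) for the pair $(t,\,t^{-1}s^{-1})$, which runs through $G\times G$. Equality of the values on this domain is (1.2.iii). $\square$

We come to the correspondence itself.

**3.2. Theorem.** *Let $G$ be a group and $X$ a set. The formula $\theta_t=\pi([t])$ gives a bijection between*

(a) *partial actions $\theta$ of $G$ on $X$, and*

(b) *actions $\pi$ of the inverse semigroup $\mathcal S(G)$ on $X$.*

*The action corresponding to $\theta$ sends $(A,g)$ to the restriction of $\theta_g$ to $\bigcap_{a\in A}\operatorname{dom}\theta_{a^{-1}g}$.*

*Proof.* Let $\theta$ be a partial action, and let $[t_1]\cdots[t_n]$ have walk $(a_0,\dots,a_n)$ and type $(A,g)$. Given $x\in X$, put $x_k=\theta_{a_k^{-1}g}(x)$ whenever this is defined. In particular $x_n=x$.

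Suppose that $k\geq1$ and $x_k$ is defined. Since $t_k\,a_k^{-1}g=a_{k-1}^{-1}g$, equation $(\dagger)$ says that $\theta_{t_k}(x_k)$ is defined if and only if $x_{k-1}$ is, and that they are then equal. So $\theta_{t_1}\cdots\theta_{t_n}(x)$ is defined exactly when all the $x_k$ are, and its value is $x_0=\theta_g(x)$.

Therefore $\theta_{t_1}\cdots\theta_{t_n}$ is the restriction described in the statement, which depends only on the type. Hence
$$\pi([t_1]\cdots[t_n])=\theta_{t_1}\cdots\theta_{t_n}$$
is well defined on $\mathcal S(G)$. It is multiplicative by construction, and $\pi([e])=\mathrm{id}_X$. It is the only action with $\pi([t])=\theta_t$ for all $t$, because the $[t]$ generate $\mathcal S(G)$.

Conversely, let $\pi$ be an action and put $\theta_t=\pi([t])$, so that $\theta_e=\mathrm{id}_X$. The words $[s][t]$ and $[st][t^{-1}][t]$ both have type $(\{e,s,st\},st)$. Hence
$$\theta_s\theta_t=\theta_{st}\,\theta_{t^{-1}}\theta_t .$$
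For $s=e$ this reads $\theta_t=\theta_t\theta_{t^{-1}}\theta_t$. As $\theta_t$ is injective, $\theta_{t^{-1}}\theta_t$ is the identity of $\operatorname{dom}\theta_t$. The displayed equation is therefore $(\dagger)$, and $\theta$ is a partial action by (3.1). $\square$

**3.3. Remark.** The condition $\pi([e])=\mathrm{id}_X$ is left implicit in [4, 4.2] and is made explicit in [3]. It is necessary: the trivial group has one partial action on a point, while its semigroup has two homomorphisms into $\mathcal I(\text{point})$.

Theorem (3.2) nevertheless describes all homomorphisms $\pi\colon\mathcal S(G)\to\mathcal I(X)$. The idempotent $\pi([e])$ equals $\mathrm{id}_Y$ for some $Y\subseteq X$, and $\pi(\alpha)=\mathrm{id}_Y\,\pi(\alpha)\,\mathrm{id}_Y$ lies in $\mathcal I(Y)$ for every $\alpha$. So arbitrary homomorphisms correspond to partial actions of $G$ on subsets of $X$.

## 4. Hilbert space representations

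For completeness we add the operator version [4, 6.3]. Once (2.3) is known, Exel's argument for it takes only a few lines.

Let $H$ be a Hilbert space. A *representation* of $\mathcal S(G)$ on $H$ is a multiplicative map $\pi\colon\mathcal S(G)\to\mathcal B(H)$ with $\pi([e])=I$ and $\pi(\alpha^*)=\pi(\alpha)^*$. A *partial representation* of $G$ on $H$ is a map $u\colon G\to\mathcal B(H)$ such that
$$u_e=I,\qquad u_{t^{-1}}=u_t^*,\qquad u_su_tu_{t^{-1}}=u_{st}u_{t^{-1}}.$$

**4.1. Proposition.** *The formula $u_t=\pi([t])$ gives a bijection between partial representations of $G$ on $H$ and representations of $\mathcal S(G)$ on $H$.*

*Proof.* The formula in (2.3) gives $[t]^*=[t^{-1}]$ and $(\alpha\beta)^*=\beta^*\alpha^*$. In view of (2.1.ii), every representation thus restricts to a partial representation.

Conversely, a partial representation $u$ satisfies (2.1.ii)–(2.1.iv) by definition, and taking adjoints in (2.1.ii) yields (2.1.i). So $u$ extends uniquely to a homomorphism $\pi$. The equality $\pi(\alpha^*)=\pi(\alpha)^*$ holds on generators and passes to products. $\square$

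## References

[1] J.-C. Birget and J. Rhodes, "Almost finite expansions of arbitrary semigroups", *J. Pure Appl. Algebra* **32** (1984), 239–287.

[2] A. Buss and R. Exel, "Inverse semigroup expansions and their actions on $C^*$-algebras", *Illinois J. Math.* **56** (2012), 1185–1212.

[3] M. Dokuchaev and M. Khrypchenko, "Partial cohomology of groups", arXiv:1309.7069.

[4] R. Exel, "Partial actions of groups and actions of inverse semigroups", *Proc. Amer. Math. Soc.* **126** (1998), 3481–3494. Statement numbers refer to the preprint of November 1995.

[5] R. Exel, "A new look at the crossed-product of a $C^*$-algebra by a semigroup of endomorphisms", arXiv:math/0511061.

[6] J. Kellendonk and M. V. Lawson, "Partial actions of groups", *Internat. J. Algebra Comput.* **14** (2004), 87–114.

[7] S. W. Margolis and J. C. Meakin, "$E$-unitary inverse monoids and the Cayley graph of a group presentation", *J. Pure Appl. Algebra* **58** (1989), 45–76.

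[8] M. Megrelishvili and L. Schröder, "Globalization of confluent partial actions on topological and metric spaces", *Topology Appl.* **145** (2004), 119–145.

[9] M. B. Szendrei, "A note on Birget–Rhodes expansion of groups", *J. Pure Appl. Algebra* **58** (1989), 93–99.

[10] M. Yamada and N. Kimura, "Note on idempotent semigroups. II", *Proc. Japan Acad.* **34** (1958), 110–112.

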